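\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Jbr}[1]{\langle #1\rangle}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Sharp weighted scattering for the generalized KdV equation]
{The sharp range of weighted scattering for the generalized
Korteweg-de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the generalized Korteweg-de Vries equation with nonlinearity
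$\mu\pt_x(|u|^{2\alpha}u)$, $\alpha>1$. We prove that a small solution with
data in the weighted Sobolev space $H^1\cap H^{0,s}$, $1/2<s\le1$, scatters in
the same space if and only if $s<2\alpha-3/2$ or the data have mean zero. Thus
small data scattering in $H^1\cap H^{0,1}$, which was known for $8/5<\alpha<2$
and expected for all $\alpha>1$, holds exactly for $\alpha>5/4$. For
$1<\alpha\le5/4$, no solution of nonzero mean scatters in this space, whatever
its size. We also show that for $\alpha>5/4$ the finiteness of the critical
space-time norm alone characterizes scattering in $H^1\cap H^{0,1}$. In the
defocusing case, we deduce scattering on any given bounded set of data when
$\alpha$ is sufficiently close to $2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large time behavior of real-valued solutions to the
generalized Korteweg-de Vries equation
\begin{equation}\label{gKdV}
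\pt_tu+\pt_x^3u=\mu\pt_x(|u|^{2\alpha}u),\qquad u(0,x)=u_0(x),
\qquad t,x\in\R,
\end{equation}
where $\mu\in\R\setminus\{0\}$ and $\alpha>1$. The equation is defocusing for
$\mu>0$ and focusing for $\mu<0$. Its flow preserves the $L^2$ norm and the
energy
\[
E[u]=\frac12\|\pt_xu\|_{L^2}^2
+\frac{\mu}{2\alpha+2}\|u\|_{L^{2\alpha+2}}^{2\alpha+2}.
\]
We work in the weighted Sobolev spaces
\[
\Sigma^s:=H^1\cap H^{0,s},\qquad
\|\phi\|_{H^{0,s}}:=\|\Jbr{x}^s\phi\|_{L^2},\qquad \tfrac12<s\le1,
\]
where $\Jbr x=\sqrt{1+x^2}$. Since $\Sigma^s\subset L^1$, the mean
\[
m:=\int_\R u_0(x)\,dx
\]
is well defined. We have two aims. The first is to decide exactly when a small
solution with data in $\Sigma^s$ scatters in $\Sigma^s$. The second is to
characterize this property for solutions of arbitrary size.

Let us recall what is known. Small data scattering for \eqref{gKdV} was proved
for successively lower powers by Strauss \cite{St}, Ponce and Vega \cite{PV},
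and Christ and Weinstein \cite{CW}. Hayashi and Naumkin \cite{HN1} reached every
$\alpha>1$: they obtained scattering in $L^2$ when $\Jbr xu_0$ is small in
$H^1$. For $\alpha\le1$ the nonlinearity is of long range; see Rammaha \cite{R},
and see \cite{HN2,HG,GPR} for modified scattering at $\alpha=1$.

One would like the asymptotic state to lie in the class of the data. In scaling
critical spaces, results of this kind are due to Kenig, Ponce and Vega
\cite{KPV} for $\alpha\ge2$, to Tao \cite{T} and Koch and Marzuola \cite{KM} for
the nonlinearity $\pt_x(u^4)$, and to Masaki and Segata \cite{MS1} for
$\alpha>8/5$ in Fourier-Lebesgue spaces. Our starting point is the paper
\cite{MS2} of Masaki and Segata, which establishes small data scattering in
$\Sigma^1$, together with a scattering criterion, for $8/5<\alpha<2$. Very
recently, Segata \cite{S} proved that for every $\alpha>1$ small data in
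$\Sigma^1$ give solutions which decay at the linear rate and scatter in $L^2$.
In \cite[Remark 1.2]{S} he states the expectation that they scatter in
$\Sigma^1$ for every $\alpha>1$. We prove this for $\alpha>5/4$ and disprove it
for $1<\alpha\le5/4$.

For large data in the defocusing case, Dodson \cite{D} proved scattering in
$L^2$ for $\alpha=2$, and Farah, Linares, Pastor and Visciglia \cite{FLPV}
proved scattering in $H^1$ for integers $\alpha\ge3$. See Kowalski and Shan
\cite{KS} for dispersive decay of large solutions.

\subsection{Local well-posedness in a weighted space}
Let $V(t)=e^{-t\pt_x^3}$. For an interval $I$ we put
\begin{align*}
\|u\|_{Y(I)}&:=\|u\|_{L_t^\infty H_x^1(I)}+\|u\|_{L_x^4L_t^\infty(I)}
+\|\pt_xu\|_{L_t^6L_x^\infty(I)}+\|\pt_x^2u\|_{L_x^\infty L_t^2(I)},\\
\|u\|_{S(I)}&:=\|u\|_{L_x^{5\alpha/2}L_t^{5\alpha}(I)}.
\end{align*}

\begin{definition}
A solution to \eqref{gKdV} on an interval $I\ni0$ is a function
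$u\in C(I;H^1)$, with finite $Y$ norm on compact subintervals, whose profile
$f(t):=V(-t)u(t)$ satisfies
\begin{equation}\label{duh}
f(t)=u_0+\mu\int_0^tV(-\tau)\pt_x(|u|^{2\alpha}u)(\tau)\,d\tau,\qquad t\in I.
\end{equation}
\end{definition}

\begin{theorem}[Local theory in $\Sigma^s$]\label{T:lwp}
Let $\alpha>1$, $1/2<s\le1$ and $u_0\in\Sigma^s$. Then \eqref{gKdV} has a unique
solution on a maximal interval $I_{\max}=(T_{\min},T_{\max})$, and
$f\in C(I_{\max};\Sigma^s)$. The $L^2$ norm and the energy are conserved, and
$\int f(t)\,dx=m$. If $T_{\max}<\infty$, then $\|u(t)\|_{H^1}\to\infty$ as
$t\to T_{\max}$, and likewise for $T_{\min}$. In particular, $I_{\max}=\R$ if
$\alpha<2$ or $\mu>0$.
\end{theorem}

The $H^1$ part follows the method of \cite{KPV}, and the case $s=1$ is
essentially contained in \cite{MS2,S}.

\subsection{Main results}
The threshold for the weight is
\[
s_*:=2\alpha-\tfrac32.
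\]
Note that $s_*>1/2$, and that $s_*>1$ if and only if $\alpha>5/4$.

\begin{definition}
A solution scatters in $\Sigma^s$ forward in time if $T_{\max}=\infty$ and
$f(t)$ converges in $\Sigma^s$ to some $u_+$ as $t\to\infty$. Backward
scattering and $u_-$ are defined in the same way. An exponent $s\in(1/2,1]$ is
called admissible for the solution if $s<s_*$ or $m=0$.
\end{definition}

\begin{theorem}[Small data scattering]\label{thm1}
Let $\alpha>1$ and $1/2<s\le1$. There is $\eps_0>0$ such that the solution with
$\|u_0\|_{\Sigma^s}\le\eps_0$ is global, satisfies
$\|u(t)\|_{L^\infty}\lesssim\Jbr t^{-1/3}\|u_0\|_{\Sigma^s}$, and behaves as
follows in both time directions.
\begin{itemize}
\item[(i)] If $s<s_*$ or $m=0$, then $u$ scatters in $\Sigma^s$ and
$\sup_t\|f(t)\|_{\Sigma^s}\lesssim\|u_0\|_{\Sigma^s}$. If in addition $s=1$ and
$\alpha>6/5$, then $\|u\|_{S(\R)}\lesssim\|u_0\|_{\Sigma^1}$.
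\item[(ii)] If $s\ge s_*$ and $m\ne0$, then $u$ scatters in $\Sigma^r$ for every
$r\in(1/2,s_*)$, but $u_\pm\notin H^{0,s_*}$.
\end{itemize}
\end{theorem}

For $s=1$, this replaces the range $8/5<\alpha<2$ of \cite{MS2} by the optimal
range $\alpha>5/4$. For the remaining powers $1<\alpha\le5/4$, the initial and
asymptotic states still share a class, namely $\Sigma^s$ with $1/2<s<s_*$. The
obstruction in (ii) is present for Schwartz data, and it does not depend on
smallness.

\begin{theorem}[Failure of weighted scattering]\label{thm2}
Let $1<\alpha\le5/4$, and let $u_0\in\Sigma^{s_*}$ be of any size, with
$m\neq0$. Then $\|f(t)\|_{H^{0,s_*}}\to\infty$ as $t\to\pm\infty$. In
particular, no solution of nonzero mean scatters in $H^1\cap H^{0,1}$.
\end{theorem}

\begin{remark}
Consequently, at the single power $\alpha=5/4$ the bound for $\|xf(t)\|_{L^2}$
in \cite[(1.7)]{S} must be read with a logarithmic factor. This factor comes
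from the integration of $t^{-1}$ leading to \cite[(5.19)]{S}, and it is harmless
for the decay and the $L^2$ scattering proved there.
\end{remark}

We next characterize scattering in all the cases that Theorem \ref{thm2} does
not exclude.

\begin{theorem}[Scattering criterion]\label{thm3}
Let $\alpha>1$ and $u_0\in\Sigma^s$, where $s\in(1/2,1]$ is admissible. Then
{\rm(i)} and {\rm(ii)} below are equivalent. If $s=1$ and $\alpha>6/5$, they are
also equivalent to {\rm(iii)}.
\begin{itemize}
\item[(i)] $u$ scatters in $\Sigma^s$ forward in time.
\item[(ii)] $\liminf_{t\to T_{\max}}\|f(t)\|_{H^{0,r}}<\infty$ for some
$r\in(1/2,s]$.
\item[(iii)] $\|u\|_{S([t_0,T_{\max}))}<\infty$ for some $t_0\in[0,T_{\max})$.
\end{itemize}
The analogous statement holds backward in time.
\end{theorem}

\begin{remark}
The criterion in \cite{MS2} is stated for $s=1$ and $8/5<\alpha<2$. In place of
(ii), it asks for a bound in $H^{0,1}$ at all times. In (iii), it asks in
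addition for a decay rate of $\|u(t)\|_{L^{4\alpha+2}}$. Theorem \ref{thm3}
shows that this decay hypothesis can be dropped. Hence, for data in $\Sigma^1$,
there is no gap between scattering in $\Sigma^1$ and the Fourier-Lebesgue
scattering considered there.
\end{remark}

Finally, we give a large data result which assumes no a priori bound.

\begin{theorem}[Large data near the mass-critical power]\label{thm4}
Let $\mu>0$ and $R>0$. There is $\eta>0$ such that, if $|\alpha-2|\le\eta$ and
$\|u_0\|_{\Sigma^1}\le R$, then the solution scatters in $\Sigma^1$ in both time
directions.
\end{theorem}

This covers all data when $\alpha=2$, and it reaches mass-subcritical powers.
The proof perturbs Dodson's theorem in the exponent; see \cite{CH} for a result
in the same spirit for the wave equation. The number $\eta$ depends on $R$. We
do not know whether all defocusing solutions scatter for a fixed $\alpha<2$.

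\subsection{Outline of the proof}
Throughout the paper we write
\[
p=2\alpha+1,\qquad a=2\alpha-2=s_*-\tfrac12,\qquad F(u)=|u|^{2\alpha}u,
\qquad L=\pt_t+\pt_x^3.
\]
Following Hayashi and Naumkin \cite{HN1}, the papers \cite{MS2,S} control the
weight by means of
\begin{equation}\label{v}
v:=Ju+3\mu tF(u),\qquad J:=V(t)xV(-t)=x-3t\pt_x^2.
\end{equation}
The function $\pt_xv$ is the derivative at $\lambda=1$ of
$u^\lambda(t,x):=\lambda u(\lambda^3t,\lambda x)$. We estimate instead the finite
difference $u^\lambda-u$ in $\dot H^{-s}$. This gives access to fractional
weights, much as fractional powers of the Galilei operator do for the nonlinear
Schr\"odinger equation \cite{NO}. The difference solves a linear equation with
source $O(\lambda-1)\pt_xF(u^\lambda)$. Its potential is handled by local
smoothing on dyadic time intervals, which works for all $\alpha>1$. For the
source we have $\|F(u(t))\|_{\dot H^{1-s}}\lesssim t^{-1-(s_*-s)/3}$, with a gain
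if $m=0$. No analysis of resonances is needed.

If $m\ne0$, the solution is close to $m$ times the Airy kernel on
$|x|\lesssim t^{1/3}$. The self-interaction of this wave produces a singularity
of order $|\xi|^a$ in $\hat u_+$ at $\xi=0$, which is incompatible with
$u_+\in H^{0,s_*}$. The main point is that its coefficient, an oscillatory
integral of Airy functions, never vanishes.

We write $A\lesssim B$ if $A\le CB$, and $A\sim B$ if also $B\lesssim A$. The
Fourier transform is normalized to be unitary. A mixed norm such as
$L_x^qL_t^r(I)$ is taken over $I\times\R$, the inner norm first. By the symmetry
$(t,x)\mapsto(-t,-x)$, we only consider positive times.

Section 2 collects the linear estimates. Section 3 contains the basic weighted
estimate and the proof of Theorem \ref{T:lwp}. Theorems \ref{thm1} and
\ref{thm2} are proved in Section 4, Theorem \ref{thm3} in Section 5, and Theorem
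\ref{thm4} in Section 6.

\section{Estimates for the Airy equation}

Let $N(I):=L_t^1L_x^2(I)+L_x^{5/4}L_t^{10/9}(I)$. We use the following known
estimates.

\begin{proposition}[Space-time estimates]\label{P:st}
Let $t_0\in I$ and $\mathcal Dg(t):=\int_{t_0}^tV(t-\tau)g(\tau)\,d\tau$. With
all norms taken over $I$ and constants independent of $I$,
\begin{align}
\|V(t)\phi\|_{L_x^5L_t^{10}\cap L_t^6L_x^\infty}
+\|\pt_xV(t)\phi\|_{L_x^\infty L_t^2}&\lesssim\|\phi\|_{L^2},\label{st1}\\
\|V(t)\phi\|_{L_x^4L_t^\infty}&\lesssim\|\phi\|_{\dot H^{1/4}},\label{st2}\\
\|\mathcal Dg\|_{L_t^\infty L_x^2}+\|\pt_x\mathcal Dg\|_{L_x^\infty L_t^2}
&\lesssim\|g\|_{N},\label{st3}\\
\|\pt_x\mathcal Dg\|_{L_t^\infty L_x^2\cap L_x^5L_t^{10}}
&\lesssim\|g\|_{L_x^1L_t^2}.\label{st4}
\end{align}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{P:st}]
See \cite{KPV0,KPV} for \eqref{st1} and \eqref{st2}. The other two estimates
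follow from \eqref{st1} by duality, Minkowski's inequality and the mixed norm
version \cite{MR} of the Christ-Kiselev lemma. See also \cite{KKSV}.
\end{proof}

We next allow a potential. Put
\[
X_0:=L_t^\infty L_x^2\cap L_x^5L_t^{10},\qquad
X_1:=L_t^\infty\dot H_x^{-1}\cap L_x^\infty L_t^2.
\]
Let $\|b\|_{B(I)}$ be the least constant $C$ such that, for all $z$,
\[
\|bz\|_{L_x^1L_t^2(I)}\le C\|z\|_{X_0(I)},\qquad
\|bz\|_{N(I)}\le C\|z\|_{L_x^\infty L_t^2(I)}.
\]
This norm is monotone in $|b|$ and in $I$, and subadditive under partitions of
$I$. It changes by a bounded factor under
$(t,x)\mapsto(\lambda^3t,\lambda x)$, $1\le\lambda\le2$. By H\"older's
inequality,
\begin{equation}\label{B}
\|b\|_{B(I)}\le\min\bigl\{\,|I|^{1/2}\|b\|_{L_x^2L_t^\infty(I)},\
\|b\|_{L_x^{5/4}L_t^{5/2}(I)}\bigr\}.
\end{equation}

\begin{lemma}\label{L:lin}
There is $\delta_0>0$ with the following property. Let $I=[t_0,t_1]$,
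$\|b\|_{B(I)}\le\delta_0$ and $g\in L^1(I;H^1)$. Suppose that
$z\in C(I;L^2)\cap X_0(I)$ solves $Lz=\pt_x(bz+g)$. If $0\le s\le1$ and
$z(t_0)\in\dot H^{-s}$, then
\[
\|V(-t_1)z(t_1)-V(-t_0)z(t_0)\|_{\dot H^{-s}}
\lesssim\|b\|_{B(I)}\|z(t_0)\|_{\dot H^{-s}}+\|g\|_{L_t^1\dot H_x^{1-s}(I)}.
\]
For $s=1$, the last term may be replaced by $\|g\|_{N(I)}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L:lin}]
By \eqref{st3} and \eqref{st4}, the operator $Kz:=\pt_x\mathcal D(bz)$ has norm
at most $C\|b\|_{B(I)}\le1/2$ on both $X_0$ and $X_1$. Hence
\[
z=\sum_{j\ge0}K^j\bigl(V(t-t_0)z(t_0)+\pt_x\mathcal Dg\bigr)
\]
in $X_0$. If $z(t_0)\in\dot H^{-1}$, the series also converges in $X_1$.
Together with Proposition \ref{P:st}, this gives the assertions for $s=0$ and
$s=1$.

Let $U(t,\tau)$ be the solution operator on $L^2$ for $g=0$. The norms of
$\dot H^{-s}$ are weighted $L^2$ norms of the Fourier transform. By
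interpolation, $U(t,\tau)-V(t-\tau)$ is therefore bounded by $C\|b\|_{B(I)}$ in
the $\dot H^{-s}$ norm for $0\le s\le1$. It remains to use
\[
z(t_1)=U(t_1,t_0)z(t_0)+\int_IU(t_1,\tau)\pt_xg(\tau)\,d\tau.\qedhere
\]
\end{proof}

For $t>0$ we have $V(t)\phi=A_t*\phi$, where $A_t(x)=t^{-1/3}A(t^{-1/3}x)$ and
\begin{equation}\label{A}
A(y)=\frac1\pi\re\int_0^\infty e^{i(y\eta+\eta^3)}d\eta
=3^{-1/3}\Ai(3^{-1/3}y).
\end{equation}
The classical bounds $|A(y)|\lesssim\Jbr y^{-1/4}$ and
$|A'(y)|\lesssim\Jbr y^{1/4}$ give
\begin{equation}\label{A1}
|A(y-z)-A(y)|\lesssim\min\{\Jbr y^{-1/4},\,|z|\Jbr y^{1/4}\},\qquad|z|\le1.
\end{equation}
Consequently,
\begin{equation}\label{A2}
|A(y-z)-A(y)|\lesssim\min\{1,|z|^{1/2}\},\qquad y,z\in\R.
\end{equation}

\begin{lemma}[Decay estimates]\label{L:dec}
Let $1/2<r\le s\le1$, $t\ge1$, $\phi\in H^{0,s}$, $w=V(t)\phi$ and
$m_\phi=\int\phi\,dx$. Then
\begin{align}
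|w(x)|&\lesssim t^{-1/3}\Jbr{t^{-1/3}x}^{-1/4}\|\phi\|_{H^{0,r}},\label{d1}\\
\|w-m_\phi A_t\|_{L^\infty}&\lesssim t^{-1/6-r/3}\||x|^r\phi\|_{L^2}.\label{d2}
\end{align}
Suppose further that either $\sigma=0$, or $m_\phi=0$ and $0<\sigma<s-1/2$. Then
\begin{equation}\label{d3}
\|F(w)\|_{\dot H^{1-s}}\lesssim t^{-1-(s_*+\sigma-s)/3}
\|\phi\|_{H^{0,r}}^{2\alpha}\|\phi\|_{H^{0,s}}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L:dec}]
Write $w(x)=\int A_t(x-z)\phi(z)\,dz$. Since $H^{0,r}\subset L^1$, \eqref{d1} is
clear for $|x|\le t^{1/3}$. For $|x|>t^{1/3}$, it is equally clear for the part
$|x-z|\ge|x|/2$ of the integral. By the Cauchy-Schwarz inequality, the remaining
part is at most $Ct^{-1/4}|x|^{1/4-r}\|\phi\|_{H^{0,r}}$. This suffices because
$|x|\ge1$ and $r>1/2$.

By \eqref{A1} and the boundedness of $A$, the $L_z^2$ norm of
$|z|^{-r}(A(y-z)-A(y))$ is bounded uniformly in $y$. Hence \eqref{d2} follows by
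scaling from
\begin{equation}\label{mean0}
w(x)-m_\phi A_t(x)=\int\bigl(A_t(x-z)-A_t(x)\bigr)\phi(z)\,dz.
\end{equation}

To prove \eqref{d3}, put $\theta=1/2-\sigma$, so that $\theta>1-s$. We have
\begin{align*}
\|w\|_{L^\infty}&\lesssim t^{-(1+\sigma)/3}\||x|^\sigma\phi\|_{L^1},\\
\|w(\cdot+\rho)-w\|_{L^\infty}
&\lesssim t^{-(1+\sigma)/3}(t^{-1/3}|\rho|)^\theta\||x|^\sigma\phi\|_{L^1}.
\end{align*}
For $\sigma=0$, these follow from $A\in L^\infty$ and \eqref{A2}. For $\sigma>0$
we use \eqref{mean0}, \eqref{A2}, and the fact that the second difference of $A$
with steps $z$ and $\rho$ is at most
$C\min\{|z|,|\rho|\}^{1/2}\le C|z|^\sigma|\rho|^\theta$. Also
$\||x|^\sigma\phi\|_{L^1}\lesssim\|\phi\|_{H^{0,s}}$. Since $\alpha>1$,
\eqref{d1} gives
\begin{equation}\label{d4}
\||w|^{2\alpha}\|_{L^2}\lesssim t^{-1/2-a/3}\|\phi\|_{H^{0,r}}^{2\alpha}.
\end{equation}
Thus, with
$Q=t^{-1/2-(a+1+\sigma)/3}\|\phi\|_{H^{0,r}}^{2\alpha}\|\phi\|_{H^{0,s}}$,
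\[
\|F(w)\|_{L^2}\lesssim Q,\qquad
\|F(w(\cdot+\rho))-F(w)\|_{L^2}\lesssim Q\min\{1,t^{-1/3}|\rho|\}^\theta.
\]
The first bound is \eqref{d3} for $s=1$. For $s<1$, we integrate the square of
the second against $|\rho|^{-1-2(1-s)}d\rho$. This yields
$\|F(w)\|_{\dot H^{1-s}}\lesssim Qt^{-(1-s)/3}$, which is \eqref{d3}.
\end{proof}

We close the section by expressing the weight through dilations. Let
\[
D_\lambda\phi(x):=\lambda\phi(\lambda x),\qquad
\Delta_\lambda\phi:=D_\lambda\phi-\phi.
\]

\begin{lemma}\label{L:dil}
Let $\phi\in L^2$ have a continuous Fourier transform. If $1/2<s<1$, then
\[
\||x|^s\phi\|_{L^2}^2\sim
\int_1^2\|\Delta_\lambda\phi\|_{\dot H^{-s}}^2
\frac{d\lambda}{(\lambda-1)^{1+2s}}.
\]
Moreover,
$\|x\phi\|_{L^2}=\lim_{\lambda\downarrow1}(\lambda-1)^{-1}
\|\Delta_\lambda\phi\|_{\dot H^{-1}}$.
Infinite values are allowed in both statements. If $x\phi\in L^2$, then
$(\lambda-1)^{-1}\Delta_\lambda\phi\to\pt_x(x\phi)$ in $\dot H^{-1}$.
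\end{lemma}

\begin{proof}[Proof of Lemma \ref{L:dil}]
Let $h=\hat\phi$. The Fourier transform of $\Delta_\lambda\phi$ is
$h(\xi/\lambda)-h(\xi)$. For $s<1$,
\[
\||x|^s\phi\|_{L^2}^2
=c_s\iint\frac{|h(\xi)-h(\eta)|^2}{|\xi-\eta|^{1+2s}}\,d\xi d\eta.
\]
By symmetry and the substitution $\eta=\xi/\lambda$, the part
$1/2\le\xi/\eta\le2$ is comparable to the integral in the statement. Elsewhere
$|\xi-\eta|\ge\max\{|\xi|,|\eta|\}/2$, so the rest is at most
$C\||\xi|^{-s}(h-h(0))\|_{L^2}^2$. By continuity,
$h(\xi)-h(0)=\sum_{j\ge0}(h(\lambda^{-j}\xi)-h(\lambda^{-j-1}\xi))$. Therefore
\[
\||\xi|^{-s}(h-h(0))\|_{L^2}
\le\sum_{j\ge0}\lambda^{-j(s-1/2)}\|\Delta_\lambda\phi\|_{\dot H^{-s}}.
\]
Averaging over $\lambda\in[3/2,2]$ proves the first claim.

The quotient $(h(\xi/\lambda)-h(\xi))/((\lambda-1)\xi)$ tends to $-h'$ in the
sense of distributions on $\R\setminus\{0\}$. If it is bounded in $L^2$ along a
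sequence $\lambda\downarrow1$, then $h'\in L^2(\R\setminus\{0\})$, and
$h\in H^1(\R)$ by continuity at $0$. Conversely, if $h\in H^1$, the quotient
equals $-(\lambda-1)^{-1}\int_{1/\lambda}^1h'(\kappa\xi)\,d\kappa$, which
converges to $-h'$ in $L^2$.
\end{proof}

\section{Proof of Theorem \ref{T:lwp}}

For a solution $u$ we put
\[
\nu(I):=\||u|^{2\alpha}\|_{B(I)}.
\]
Since
$\||u|^{2\alpha}\|_{L_x^2L_t^\infty}
\le\|u\|_{L_{t,x}^\infty}^a\|u\|_{L_x^4L_t^\infty}^2$,
\eqref{B} gives
\begin{equation}\label{nu}
\nu(I)\lesssim|I|^{1/2}\|u\|_{Y(I)}^{2\alpha},\qquad
\nu(I)\le\|u\|_{S(I)}^{2\alpha}.
\end{equation}

\begin{lemma}\label{L:H1}
For $u_0\in H^1$ there is a unique solution on $I=[0,T]$, and
$\|u\|_{Y(I)}\lesssim\|u_0\|_{H^1}$. Here $T\in(0,1]$ depends only on an upper
bound for $\|u_0\|_{H^1}$, and $T=1$ if this norm is small. Moreover,
$u,\pt_xu\in X_0(I)$, and the $L^2$ norm and the energy are conserved.
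\end{lemma}

\begin{proof}[Proof of Lemma \ref{L:H1}]
For $|I|\le1$,
\[
\|\pt_x^2F(u)\|_{L_{t,x}^2}\lesssim
\||u|^{2\alpha}\|_{L_x^2L_t^\infty}\|\pt_x^2u\|_{L_x^\infty L_t^2}
+\|u\|_{L_{t,x}^\infty}^{2\alpha-1}\|\pt_xu\|_{L_t^6L_x^\infty}
\|\pt_xu\|_{L_t^\infty L_x^2}.
\]
Hence $\|F(u)\|_{L_t^2H_x^2}\lesssim\|u\|_Y^p$. Since $p>3$, we have $F\in C^3$,
and the same H\"older inequalities give
\[
\|F(u)-F(\tilde u)\|_{L_t^2H_x^2}
\lesssim(\|u\|_Y+\|\tilde u\|_Y)^{2\alpha}\|u-\tilde u\|_Y.
\]
By \eqref{st1}, \eqref{st2} and Minkowski's inequality,
$\|V(t)u_0\|_Y\lesssim\|u_0\|_{H^1}$ and
$\|\pt_x\mathcal Dg\|_Y\lesssim|I|^{1/2}\|g\|_{L_t^2H_x^2}$. The contraction
principle now gives existence and uniqueness. As $Lu\in L_t^1H_x^1$, \eqref{st1}
shows that $u,\pt_xu\in X_0(I)$.

For the same reason, $\frac d{dt}\|u\|_{L^2}^2=2\mu\int u\,\pt_xF(u)\,dx=0$ and
\[
\frac d{dt}\frac12\|\pt_xu\|_{L^2}^2=\mu\int\pt_xu\,\pt_x^2F(u)\,dx.
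\]
We also have
$\frac d{dt}\frac1{p+1}\int|u|^{p+1}dx=-\int\pt_xu\,\pt_x^2F(u)\,dx$. To justify
this, mollify $u$ in $x$. The mollifications $u_\eps$ are bounded in $Y$ and
converge to $u$ in $C(I;H^1)$, so $F(u_\eps)\to F(u)$ weakly in $L_t^2H_x^2$,
and one can pass to the limit. Thus the energy is conserved.
\end{proof}

From now on $u_0\in\Sigma^s$. Since $\pt_xF(u)\in C(I_{\max};L^1)$, \eqref{duh}
shows that
\begin{equation}\label{cont}
\hat f(t,\cdot)\text{ is continuous and }\hat f(t,0)=\hat u_0(0).
\end{equation}
The following proposition is the basic estimate of the paper.

\begin{proposition}[Weighted estimate]\label{P:w}
Let $1/2<s\le1$. There is $\delta_1>0$ such that, if
$I=[t_0,t_1]\subset[0,T_{\max})$, $\nu(I)\le\delta_1$ and $f(t_0)\in H^{0,s}$,
then
\begin{equation}\label{w0}
\|\pt_x^j(f(t_1)-f(t_0))\|_{L^2}\lesssim\nu(I)\|\pt_x^jf(t_0)\|_{L^2},
\qquad j=0,1,
\end{equation}
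and
\begin{equation}\label{w1}
\begin{aligned}
\||x|^s(f(t_1)-f(t_0))\|_{L^2}\lesssim{}&\nu(I)\||x|^sf(t_0)\|_{L^2}
+\|F(u)\|_{L_t^1\dot H_x^{1-s}(I)}\\
&+\sup_{t\in I}t\|F(u(t))\|_{\dot H^{1-s}}.
\end{aligned}
\end{equation}
If $s=1$, the function $v$ in \eqref{v} satisfies
\begin{equation}\label{w2}
\|V(-t_1)v(t_1)-V(-t_0)v(t_0)\|_{L^2}
\lesssim\nu(I)\|v(t_0)\|_{L^2}+\|F(u)\|_{N(I)}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{P:w}]
The functions $z=u$ and $z=\pt_xu$ solve $Lz=\pt_x(bz)$ with
$b=\mu|u|^{2\alpha}$ and $b=\mu p|u|^{2\alpha}$, respectively. So \eqref{w0} is
Lemma \ref{L:lin} with $s=0$.

For $1<\lambda\le2$, put $t_2=\lambda^{-3}t_1$ and
$I_\lambda=I\cap([t_0,\lambda^3t_0]\cup[t_2,t_1])$. We claim that
\begin{equation}\label{wl}
\begin{aligned}
\|\Delta_\lambda(f(t_1)-f(t_0))\|_{\dot H^{-s}}\lesssim{}&
\nu(I)\|\Delta_\lambda f(t_0)\|_{\dot H^{-s}}
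+\|F(u)\|_{L_t^1\dot H_x^{1-s}(I_\lambda)}\\
&+(\lambda-1)\|F(u)\|_{L_t^1\dot H_x^{1-s}(I)}.
\end{aligned}
\end{equation}
The operators $D_\lambda$ are uniformly bounded on $\dot H^{-s}$, and by
\eqref{duh},
\begin{equation}\label{triv}
\|f(t')-f(t)\|_{\dot H^{-s}}\le|\mu|\,\|F(u)\|_{L_t^1\dot H_x^{1-s}([t,t'])}.
\end{equation}
If $t_2\le t_0$, then $I_\lambda=I$, and \eqref{wl} follows at once.

Suppose that $t_2>t_0$. The function $u^\lambda(t)=D_\lambda u(\lambda^3t)$
solves $Lu^\lambda=\mu\lambda^{-a}\pt_xF(u^\lambda)$. Hence $z=u^\lambda-u$
solves $Lz=\pt_x(bz+g)$ on $[t_0,t_2]$, with
\[
b=\mu\int_0^1F'(u+\kappa z)\,d\kappa,\qquad
g=\mu(\lambda^{-a}-1)F(u^\lambda).
\]
Only the values of $u$ on $I$ enter here. Since
$|b|\lesssim|u|^{2\alpha}+|u^\lambda|^{2\alpha}$, we have
$\|b\|_{B([t_0,t_2])}\lesssim\nu(I)$. The norm of $g$ in
$L_t^1\dot H_x^{1-s}$, or in $N$, is at most $C(\lambda-1)$ times the same norm
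of $F(u)$ on $I$. Moreover, $V(-t)z(t)=D_\lambda f(\lambda^3t)-f(t)$, so that
\begin{equation}\label{ends}
\begin{aligned}
V(-t_0)z(t_0)&=\Delta_\lambda f(t_0)+D_\lambda\bigl(f(\lambda^3t_0)-f(t_0)\bigr),\\
V(-t_2)z(t_2)&=\Delta_\lambda f(t_1)+f(t_1)-f(t_2).
\end{aligned}
\end{equation}
Lemma \ref{L:lin} and \eqref{triv} now give \eqref{wl}.

Since $\int_{I_\lambda}dt/t\le6\log\lambda$, the term in \eqref{wl} involving
$I_\lambda$ is at most $C(\lambda-1)\sup_It\|F(u(t))\|_{\dot H^{1-s}}$. Thus
\eqref{w1} follows from \eqref{cont} and Lemma \ref{L:dil}. For $s<1$ we use
here that $\int_1^2(\lambda-1)^{1-2s}d\lambda<\infty$.

Finally, let $s=1$, so that $f(t_1)\in H^{0,1}$ by \eqref{w1}. Divide
\eqref{ends} by $\lambda-1$ and let $\lambda\downarrow1$. By Lemma \ref{L:dil}
and \eqref{duh}, the two expressions converge in $\dot H^{-1}$ to
\[
\pt_x\bigl(xf(t_j)+3\mu t_jV(-t_j)F(u(t_j))\bigr)=\pt_xV(-t_j)v(t_j),
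\qquad j=0,1.
\]
Hence \eqref{w2} follows from the last assertion of Lemma \ref{L:lin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lwp}]
Lemma \ref{L:H1} gives the maximal solution, the two conservation laws and the
blowup alternative. Global existence for $\alpha<2$ or $\mu>0$ follows from the
conservation laws and the Gagliardo-Nirenberg inequality.

By \eqref{nu}, a compact subinterval of $[0,T_{\max})$ splits into finitely many
intervals with $\nu\le\delta_1$. Since $F(u)\in C(I_{\max};H^1)$, \eqref{w1}
shows that $f$ is locally bounded in $H^{0,s}$. Then $\int f(t)\,dx=m$ by
\eqref{cont}.

It remains to prove continuity in $H^{0,s}$. Note that $\nu(I)\to0$ as
$|I|\to0$. For $s=1$, continuity follows from \eqref{w2} and \eqref{v}. For
$s<1$, it follows from Lemma \ref{L:dil} and dominated convergence, because the
last two terms of \eqref{wl} are locally $O(\min\{\lambda-1,|I|\})$.
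\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

We first show that a weighted bound at one time implies scattering. Let
$I=[t_0,t_1]\subset[1,T_{\max})$ and $1/2<r\le s$. By \eqref{d1}, the
$L_x^2L_t^\infty$ norm of $|u|^{2\alpha}$ on $I\cap[\tau,2\tau]$ is at most
$C\tau^{-1/2-a/3}\sup_I\|f\|_{H^{0,r}}^{2\alpha}$. Using \eqref{B} and summing
over $\tau=2^kt_0$, we obtain
\begin{equation}\label{nu2}
\nu(I)\lesssim t_0^{-a/3}\sup_I\|f\|_{H^{0,r}}^{2\alpha}.
\end{equation}

Suppose that $s$ is admissible. Take $\sigma=0$ if $s<s_*$. Otherwise $m=0$, and
we fix $\sigma\in(s-s_*,s-1/2)$. In both cases \eqref{d3} applies to $u(t)$, and
\[
\gamma(s):=\frac{s_*+\sigma-s}3\in\Bigl(0,\frac a3\Bigr).
\]
Inserting \eqref{nu2} and \eqref{d3} into Proposition \ref{P:w}, we find that for
$X=H^1$ and for $X=H^{0,s}$,
\begin{equation}\label{key}
\|f(t_1)-f(t_0)\|_X\le C\omega\sup_I\|f\|_X,\qquad
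\omega:=t_0^{-\gamma(s)}\sup_I\|f\|_{H^{0,r}}^{2\alpha},
\end{equation}
provided that $\omega$ is smaller than a constant depending only on
$\alpha,\mu,r,s$.

\begin{proposition}\label{P:one}
Let $u_0\in\Sigma^r$, where $r$ is admissible. There is
$\delta_2=\delta_2(\alpha,\mu,r)>0$ such that, if
\[
\|f(T)\|_{H^{0,r}}^{2\alpha}\le\delta_2T^{\gamma(r)}
\quad\text{for some }T\in[1,T_{\max}),
\]
then $T_{\max}=\infty$ and
$\sup_{t\ge T}\|f(t)\|_{\Sigma^r}\le2\|f(T)\|_{\Sigma^r}$. Moreover, $u$ scatters
forward in $\Sigma^s$ for every admissible $s$ such that $u_0\in\Sigma^s$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{P:one}]
We use \eqref{key} with $s=r$ and $t_0=T$. As long as
$\sup_{[T,t]}\|f\|_{H^{0,r}}\le2\|f(T)\|_{H^{0,r}}$, we have
$\omega\le4^\alpha\delta_2$. For small $\delta_2$ this gives
\[
\sup_{[T,t]}\|f\|_X\le\tfrac43\|f(T)\|_X,\qquad X=H^1,\ H^{0,r}.
\]
By continuity, these bounds hold up to $T_{\max}$. Hence $T_{\max}=\infty$.

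For the last assertion we may assume $s\ge r$. Since $f$ is bounded in
$H^{0,r}$, the number $\omega$ in \eqref{key} tends to $0$ as $t_0\to\infty$,
uniformly in $t_1$. So \eqref{key} shows first that $f$ is bounded in
$\Sigma^s$, and then that it is Cauchy in $\Sigma^s$ as $t\to\infty$.
\end{proof}

We turn to the obstruction. The next lemma shows that the coefficient of the
singularity does not vanish. We use the phase of the Airy function as the
variable, a device familiar from the work of Lorch and Szego \cite{LS} on
Sturm-Liouville functions.

\begin{lemma}\label{L:airy}
Let $0<a<1$, and define $W(y):=\int_0^\infty A(y-z)z^{a-1}dz$ as an improper
integral. If $F(A)W\in L^1(\R)$, then $\int_\R F(A)W\,dy>0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L:airy}]
By scaling, we may replace $A$ by $\Ai$. We use the classical formula
\cite[\S9.11]{DLMF}
\[
M(y)^2:=\Ai(y)^2+\Bi(y)^2=\pi^{-3/2}\int_0^\infty e^{yt-t^3/12}t^{-1/2}dt.
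\]
It shows that $M^2$ is increasing and convex, and that it tends to $0$ at
$-\infty$. The Wronskian of $\Ai$ and $\Bi$ is $1/\pi$, so $\Ai=M\sin\theta$
with $\theta(y)=\pi^{-1}\int_y^\infty M^{-2}$. Let $y(\theta)$, $\theta>0$, be
the inverse function, and put $n(\theta)=M(y(\theta))$. Then $y'=-\pi n^2$, and
\[
\ell(\theta):=-\frac{n'(\theta)}{n(\theta)}=\frac\pi2(M^2)'(y(\theta))
\]
is positive and decreasing. For $\theta,\varphi>0$, set
\[
d(\theta,\varphi)=\pi\int_\theta^{\theta+\varphi}n^2,\qquad
k(\theta,\varphi)=n(\theta)^{p+2}n(\theta+\varphi)^3d(\theta,\varphi)^{a-1}.
\]
The substitutions $y=y(\theta)$ and $z=d(\theta,\varphi)$ give
\begin{equation}\label{CS}
\int_\R F(\Ai)W\,dy=\pi^2\int_0^\infty
\Bigl(|\sin\theta|^{p+1}\mathcal C(\theta)
+F(\sin\theta)\cos\theta\,\mathcal S(\theta)\Bigr)d\theta,
\end{equation}
where $\mathcal C(\theta)=\int_0^\infty k\cos\varphi\,d\varphi$ and
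$\mathcal S(\theta)=\int_0^\infty k\sin\varphi\,d\varphi$.

We shall use the alternating series test in the following form. If $g$ decreases
to $0$ on $(0,\infty)$ and $\varphi g(\varphi)$ is integrable near $0$, then
$\int_0^\infty g\sin\varphi\,d\varphi$ converges and is nonnegative. It is
positive if $g$ is strictly decreasing.

The function $q:=\pt_\varphi d/d$ is positive and decreasing in $\varphi$, and
\begin{equation}\label{kphi}
-\pt_\varphi\log k=3\ell(\theta+\varphi)+(1-a)q.
\end{equation}
Thus both $k$ and $-\pt_\varphi k$ decrease strictly to $0$ in $\varphi$. Near
$\varphi=0$ they are $O(\varphi^{a-1})$ and $O(\varphi^{a-2})$, respectively.
Hence $\mathcal S>0$ and, after an integration by parts,
$\mathcal C=\int_0^\infty(-\pt_\varphi k)\sin\varphi\,d\varphi>0$.

We claim that $\mathcal S$ is nonincreasing. Let
$\bar\ell=\pi d^{-1}\int_\theta^{\theta+\varphi}\ell n^2$. Then
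\[
0<\bar\ell\le\ell(\theta),\qquad\pt_\theta d=-2\bar\ell d,\qquad
\pt_\varphi\bar\ell=q\bigl(\ell(\theta+\varphi)-\bar\ell\bigr)\ge-q\ell(\theta).
\]
Therefore
\[
G:=-\pt_\theta\log k=(p+2)\ell(\theta)+3\ell(\theta+\varphi)-2(1-a)\bar\ell
\]
satisfies $G\ge p\ell(\theta)$ and $\pt_\varphi G\le2(1-a)q\ell(\theta)$.
Together with \eqref{kphi}, this gives
\[
\pt_\varphi(kG)\le(2-p)(1-a)\,kq\,\ell(\theta)\le0.
\]
So for $\theta_1<\theta_2$, the function
$k(\theta_1,\cdot)-k(\theta_2,\cdot)=\int_{\theta_1}^{\theta_2}kG\,d\theta$
decreases to $0$. The claim follows.

The integral of the second term of \eqref{CS} over $[j\pi,(j+1)\pi]$ is
therefore
\[
\int_0^{\pi/2}\sin^p\theta\cos\theta\,
\bigl(\mathcal S(j\pi+\theta)-\mathcal S((j+1)\pi-\theta)\bigr)\,d\theta\ge0,
\]
while that of the first term is positive. (The two terms are separately
integrable near $\theta=0$, since both are nonnegative there.) Summing over
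$j\ge0$ proves the lemma.
\end{proof}

\begin{proposition}\label{P:sing}
Let $1<\alpha\le5/4$, $u_0\in\Sigma^{s_*}$ and $m\ne0$. If $u$ scatters forward
in $\Sigma^r$ for some $r\in(1/2,1]$, then $u_+\notin H^{0,s_*}$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{P:sing}]
Here $0<a\le1/2$. Let $\psi$ be a real function with
$\hat\psi\in C_c^\infty(\R\setminus\{0\})$, to be chosen later, and put
\[
\Lambda_\delta(\phi):=\delta^{-a}\int\phi(x)\bigl(\psi(\delta x)-\psi(0)\bigr)dx.
\]
Since $s_*=a+1/2$, we have
\[
|\Lambda_\delta(\phi)|\le
\||x|^{-s_*}(\psi-\psi(0))\|_{L^2}\||x|^{s_*}\phi\|_{L^2},
\]
and the first factor is finite. For compactly supported $\phi$, we have
$\Lambda_\delta(\phi)=O(\delta^{1-a})$. By density, $\Lambda_\delta(\phi)\to0$ as
$\delta\downarrow0$ for every $\phi\in H^{0,s_*}$. It is thus enough to show
that $\Lambda_\delta(u_+-u_0)$ has a nonzero limit.

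The function $u_+-u_0$ has mean zero. Hence, by \eqref{duh},
\[
\Lambda_\delta(u_+-u_0)=-\mu\delta^{1-a}\int_0^\infty\!\!\int
F(u(t,x))\,(V(\delta^3t)\psi')(\delta x)\,dxdt.
\]
The part $t\le1$ is $O(\delta^{1-a})$, because $F(u)\in L_t^\infty L_x^1$. With
$u_\delta(\tau,z):=\delta^{-1}u(\delta^{-3}\tau,\delta^{-1}z)$, the rest equals
\[
-\mu\int_{\delta^3}^\infty\!\!\int F(u_\delta(\tau,z))\,(V(\tau)\psi')(z)\,dzd\tau.
\]
By \eqref{d1} and \eqref{d2}, for $\tau\ge\delta^3$ we have
\[
|u_\delta|\lesssim\tau^{-1/3}\Jbr{\tau^{-1/3}z}^{-1/4},\qquad
|u_\delta-mA_\tau|\lesssim\delta^{r-1/2}\tau^{-1/6-r/3}.
\]
The $p$-th power of the first majorant has $L_z^{4/3}$ norm $C\tau^{-3/4-a/3}$.
Since $\hat\psi$ vanishes near $0$, van der Corput's lemma gives
$\|V(\tau)\psi'\|_{L^\infty}\lesssim\Jbr\tau^{-1/2}$, and hence
$\|V(\tau)\psi'\|_{L^4}\lesssim\Jbr\tau^{-1/4}$. The product
$\tau^{-3/4-a/3}\Jbr\tau^{-1/4}$ is integrable on $(0,\infty)$. By dominated
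convergence, the substitution $z=\tau^{1/3}y$ and Fubini's theorem,
\begin{equation}\label{limit}
\lim_{\delta\downarrow0}\Lambda_\delta(u_+-u_0)
=-\mu F(m)\int_\R F(A(y))W_\psi(y)\,dy,
\end{equation}
where the integral converges absolutely and
\[
W_\psi(y):=\int_0^\infty\tau^{-(a+2)/3}(V(\tau)\psi')(\tau^{1/3}y)\,d\tau.
\]

Write $V(\tau)\psi'$ as a Fourier integral and substitute $\eta=\tau^{1/3}\xi$.
This gives
\[
W_\psi(y)=\frac6{\sqrt{2\pi}}\re\left[\int_0^\infty i\xi^a\hat\psi(\xi)\,d\xi
\int_0^\infty\eta^{-a}e^{i(y\eta+\eta^3)}d\eta\right].
\]
The interchange is legitimate, since the improper $\tau$-integral converges
uniformly for $\xi$ in the support of $\hat\psi$. The first integral can be given
any complex value. We choose $\psi$ so that
\[
W_\psi(y)=\frac{\Gamma(a)}\pi\re\int_0^\infty(i\eta)^{-a}e^{i(y\eta+\eta^3)}d\eta.
\]
On the other hand, the truncations of the integral in \eqref{A} are uniformly
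bounded, so for $\eps>0$,
\[
\int_0^\infty A(y-z)e^{-\eps z}z^{a-1}dz
=\frac{\Gamma(a)}\pi\re\int_0^\infty(\eps+i\eta)^{-a}e^{i(y\eta+\eta^3)}d\eta.
\]
Let $\eps\downarrow0$, using Abel's theorem on the left and an integration by
parts for large $\eta$ on the right. We obtain $W_\psi=W$. By Lemma
\ref{L:airy}, the limit \eqref{limit} is not zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{L:H1}, \eqref{nu} and Proposition \ref{P:w},
\[
\|u\|_{Y([0,1])}+\sup_{[0,1]}\|f\|_{\Sigma^s}\lesssim\|u_0\|_{\Sigma^s}.
\]
We apply Proposition \ref{P:one} with $T=1$. In case (i) we take $r=s$, and in
case (ii) we fix any $r\in(1/2,s_*)$. This gives global existence, the bound on
$f$ and all the scattering statements. The decay follows from \eqref{d1}. In
case (ii) we have $\alpha\le5/4$, and Proposition \ref{P:sing} gives
$u_+\notin H^{0,s_*}$. The bound on the $S$ norm follows from Lemma \ref{L:S}
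below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The solution is global because $\alpha<2$. Suppose that $f(t_n)$ is bounded in
$H^{0,s_*}$ for some $t_n\to\infty$. Fix $r\in(1/2,s_*)$. Proposition
\ref{P:one} applies with $T=t_n$ for large $n$, so $u$ scatters in $\Sigma^r$. By
weak compactness, $u_+\in H^{0,s_*}$. This contradicts Proposition \ref{P:sing}.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

\begin{lemma}\label{L:S}
Let $\alpha>6/5$, $T_{\max}=\infty$ and
$R:=\sup_{t\ge0}\|f(t)\|_{\Sigma^1}<\infty$. Then
$\|u\|_{S([0,\infty))}\lesssim R+\|u\|_{Y([0,1])}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L:S}]
Put $q=5\alpha/2>3$, so that
$\|u\|_{S(I)}^q=\int(\int_I|u|^{2q}dt)^{1/2}dx$. On $I=[0,1]$, this is at most
\[
\|u\|_{L_{t,x}^\infty}^{q-3}\|u\|_{L_x^4L_t^\infty}^2\|u\|_{L_{t,x}^2}
\lesssim\|u\|_{Y([0,1])}^q.
\]
Now let $I=[T,2T]$ with $T\ge1$. By \eqref{d1}, the region $|x|\le T$
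contributes at most
\[
CR^qT^{1/2-q/3}\int_{|x|\le T}\Jbr{T^{-1/3}x}^{-3/4}dx\lesssim R^qT^{1-q/3}.
\]
For the outer region, pair the identity $xu=Ju+3t\pt_x^2u$ with
$x\Jbr x^{-1}u$, using a cutoff at infinity. This gives
$\int|x|u^2dx\lesssim tR^2$ for $t\ge1$. By the Cauchy-Schwarz inequality and
\eqref{d1}, the region $\rho\le|x|\le2\rho$ with $\rho\ge T$ contributes at most
\[
C\rho^{1/2}\bigl(R(T\rho)^{-1/4}\bigr)^{q-1}\cdot RT\rho^{-1/2}
=CR^qT(T\rho)^{-(q-1)/4}.
\]
The sum over $\rho=2^jT$ is $O(R^qT^{(3-q)/2})$. Hence
$\|u\|_{S([T,2T])}\lesssim RT^{1/q-1/3}$, which is summable over dyadic $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Clearly (i) implies (ii). For $s=1$ and $\alpha>6/5$, (i) implies (iii) by Lemma
\ref{L:S}.

\subsubsection*{Step 1}
We prove ``(ii)$\Rightarrow$(i)''. Let $f(t_n)$ be bounded in $H^{0,r}$, with
$t_n\to T_{\max}$. Then
$\|u(t_n)\|_{L^\infty}\lesssim t_n^{-1/3}\|f(t_n)\|_{L^1}$ is bounded. By the
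conservation laws, so is $\|u(t_n)\|_{H^1}$. Hence $T_{\max}=\infty$. Since
$r\le s$ is admissible, Proposition \ref{P:one} applies with $T=t_n$ for large
$n$ and gives (i).

\subsubsection*{Step 2}
Assume $s=1$ and (iii). We show that $v$ is bounded in $L^2$. By \eqref{nu},
after increasing $t_0$ we may assume that $\nu(I)$ is as small as we wish for
all $I=[t_0,t_1]\subset I_{\max}$. By \eqref{w0}, $u$ is then bounded in $H^1$.
So $T_{\max}=\infty$, and we may take $t_0\ge1$.

We shall use the elementary inequality
\begin{equation}\label{elem}
|u|^k\lesssim|w|^k+|u|^{k-1}|u-w|,\qquad k\ge1,
\end{equation}
which is seen by distinguishing whether or not $|u|\le2|w|$. Take
$w(t)=V(t)f(t_0)$. Since $1$ is admissible, \eqref{d3} gives
$F(w)\in L_t^1L_x^2([t_0,\infty))$. By \eqref{st3} and \eqref{elem},
\[
\|u-w\|_{L_x^\infty L_t^2(I)}\lesssim\|F(u)\|_{N(I)}
\lesssim\|F(w)\|_{L_t^1L_x^2(I)}+\nu(I)\|u-w\|_{L_x^\infty L_t^2(I)}.
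\]
All terms are finite for compact $I$, and the last one can be absorbed. Thus
$\|F(u)\|_{N(I)}$ and $\|u-w\|_{L_x^\infty L_t^2(I)}$ are bounded uniformly in
$t_1$. By \eqref{w2}, $\sup_{t\ge t_0}\|v(t)\|_{L^2}<\infty$.

\subsubsection*{Step 3}
We deduce (ii). By \eqref{elem} and H\"older's inequality on
$[t_0,\infty)\times\R$,
\[
\iint|u|^{4\alpha}\lesssim\iint|w|^{4\alpha}
+\|u\|_{L_{t,x}^\infty}^{3\alpha/2-1}\|u\|_S^{5\alpha/2}
\|u-w\|_{L_x^\infty L_t^2}.
\]
The right hand side is finite by \eqref{d4} and Step 2. Hence there are times
$\tau_n\to\infty$ such that
$\tau_n^{1/2}\||u(\tau_n)|^{2\alpha}\|_{L^2}\to0$.

We now use \eqref{elem} with $mA_t$ in place of $w$, together with \eqref{d2}
for $r=1$. We obtain
\begin{align*}
\|xf(t)\|_{L^2}&\le\|v(t)\|_{L^2}+3|\mu|t\|F(u(t))\|_{L^2}\\
&\le\|v(t)\|_{L^2}+C|m|^pt^{(1-s_*)/3}
+Ct^{1/2}\||u(t)|^{2\alpha}\|_{L^2}\|xf(t)\|_{L^2}.
\end{align*}
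The second term is bounded, because $s_*>1$ or $m=0$. At $t=\tau_n$ with $n$
large, the third term is absorbed by the left hand side. This proves (ii) with
$r=1$.
\end{proof}

\section{Proof of Theorem \ref{thm4}}

We use Dodson's theorem \cite{D}: if $\mu>0$ and $\alpha=2$, then for every
$u_0\in L^2$ the solution is global and belongs to $L_x^5L_t^{10}(\R)$.

\begin{proof}[Proof of Theorem \ref{thm4}]
For $\alpha=2$, our solution agrees with Dodson's by the uniqueness in
$C_tL_x^2\cap L_x^5L_t^{10}$, which follows from Lemma \ref{L:lin}. In this case
$S=L_x^5L_t^{10}$. So Theorem \ref{thm3} shows that every solution with data in
$\Sigma^1$ scatters in $\Sigma^1$.

For $r=s=1$, the constants in Lemma \ref{L:H1} and in Propositions \ref{P:w} and
\ref{P:one} are uniform for $\alpha\in[3/2,5/2]$. Indeed, in this range $a\ge1$
and $\gamma(1)\ge1/6$, so all the integrals and sums in their proofs converge
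uniformly.

Suppose that the theorem fails. Then there are powers $\alpha_n\to2$ and
solutions $u_n$ with $\|u_n(0)\|_{\Sigma^1}\le R$ which do not scatter forward.
We write $F_n$, $f_n$ and $\nu_n$ for the corresponding objects. Along a
subsequence, $u_n(0)$ converges in $L^2$ to some $u_0\in\Sigma^1$. Let $u$ be the
solution with $\alpha=2$ and datum $u_0$. By the conservation laws and Lemma
\ref{L:H1}, $u_n$ and $u$ are bounded in $Y(I)$, uniformly in $n$ and in
intervals $I$ of length one.

Fix $T>0$. The difference $z=u_n-u$ solves $Lz=\pt_x(b_nz+g_n)$ with
\[
b_n=\mu\int_0^1F_n'(u+\kappa z)\,d\kappa,\qquad g_n=\mu\bigl(F_n(u)-F(u)\bigr).
\]
Here $g_n\to0$ in $L^1([0,T];H^1)$, since $F_n'\to F'$ locally uniformly. By
\eqref{B}, Lemma \ref{L:lin} with $s=0$ applies on intervals of a fixed length.
Hence $u_n\to u$ in $C([0,T];L^2)$. By the $H^1$ bound, the convergence is also
uniform on $[0,T]\times\R$. It follows that $F_n(u_n)\to F(u)$ in
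$C([0,T];L^2)$, and that
\[
\bigl||u_n|^{2\alpha_n}-|u|^4\bigr|\le o(1)\,(u_n^2+u^2)
\quad\text{on }[0,T]\times\R.
\]
By \eqref{B} and the $L_x^4L_t^\infty$ bounds, $\nu_n(I)\to\nu(I)$ for every
compact interval $I\subset[0,\infty)$.

Since $u$ scatters, \eqref{nu2} provides $t_0\ge1$ such that
$\nu([t_0,T])\le\delta_1/2$ for all $T>t_0$. By \eqref{nu} and finitely many
applications of \eqref{w1}, $f_n(t_0)$ is bounded in $H^{0,1}$. For fixed $T$
and large $n$, we apply \eqref{w1} to $u_n$ on $[t_0,T]$. Using \eqref{d3} for
the limit $u$, we obtain
\[
\limsup_{n\to\infty}\|f_n(T)\|_{H^{0,1}}
\lesssim1+\|F(u)\|_{L_t^1L_x^2([t_0,\infty))}
+\sup_{t\ge t_0}t\|F(u(t))\|_{L^2}<\infty.
\]
This bound does not depend on $T$. Choosing first $T$ and then $n$ large, we see
that $u_n$ satisfies the hypothesis of Proposition \ref{P:one} with $r=1$. So
$u_n$ scatters forward in $\Sigma^1$, a contradiction.
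\end{proof}

\end{document}
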